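\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
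\newcommand{\aug}{\epsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\title{Invariants and the kernel of the characteristic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group with a Borel subgroup $B$, let $M$ be the character lattice of a split maximal torus in $B$, and let $W$ be the Weyl group. Let $F$ be a formal group law over a ring $R$, and let $\mathsf{h}=\Omega\otimes_\LL R$ be the corresponding oriented cohomology theory. First Chern classes of line bundles define the characteristic map
$$\cc\colon R\lbr M\rbr_F\to \mathsf{h}(G/B)$$
on the formal group ring of $M$.

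For the additive law, Demazure \cite{De} showed that $\cc$ is surjective, with kernel generated by $W$-invariants, once the torsion index $\tor$ of $G$ is inverted. Calm\`es, Petrov and Zainoulline \cite{CPZ} proved the same for every $F$, provided $\tor$ is invertible in $R$ and $R$ has no $2$-torsion. Equivariant versions were obtained by Kiritchenko and Krishna \cite{KiKr} and by Calm\`es, Zainoulline and Zhong \cite{CZZ1}. The strongest result that we know in the literature is \cite[Thm.~10.2]{CZZ2}. It replaces the invertibility of $\tor$ by the surjectivity of $\cc$, under regularity assumptions, and so includes the $K$-theory of simply connected groups \cite{St}. All these results derive the description of the kernel from surjectivity. The kernel can nevertheless be generated by invariants when $\cc$ is not surjective, as the Chow ring of the flag variety of $\SO_3$ shows.

Here we determine all triples $(G,R,F)$ for which the kernel is generated by invariants. Nothing is assumed about $\tor$ or about $R$. The answer involves the following ideals of $R$:
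\begin{align*}
\ii&=\text{the ideal generated by all coefficients of } 2\cdot_Fx,\\
\jj_p&=\text{the ideal generated by the prime $p$ and the coefficient of $x^p$ in } p\cdot_Fx.
\end{align*}
Call $G$ \emph{indecomposable} if it is not a direct product of two nontrivial reductive groups. By a \emph{symplectic quotient} we mean a group
$$(\Symp_{2n_1}\times\cdots\times\Symp_{2n_k})/\mu_2$$
of rank at least $2$, where $\mu_2$ is embedded diagonally and at least one $n_i$ is odd. The smallest one is $\SO_4$.

\begin{mthm}
Let $F$ be a formal group law over an arbitrary commutative ring $R$, and write $G$ as a direct product of indecomposable groups. The kernel of $\cc$ is generated by $W$-invariant elements if and only if the following two conditions hold.
\begin{itemize}
\item[(A)] Each factor is of one of the following kinds:
\begin{itemize}
\item[(a)] its characteristic map is surjective;
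\item[(b)] it is $\SO_{2n+1}$ with $n\ge1$, and $\Ann(2)=\Ann(\ii)$;
\item[(c)] it is $\SO_{2n}$ with $n\ge 3$ or a symplectic quotient, and $\ii=(2)$;
\item[(d)] it is $G_2$, $\Spin_7$, $\Spin_8$, $\Spin_9$ or $F_4$, the ideal $\ii$ equals $\jj_2$ and is locally principal, and, in the case of $F_4$, also $\jj_3=R$.
\end{itemize}
\item[(B)] If at least two factors are not of kind {\rm(a)}, or if some factor is $\SO_m$ with $m\ge5$, then $\Ann(\ii^2)=\Ann(\ii)$.
\end{itemize}
\end{mthm}

When $R$ has no $2$-torsion, all conditions on annihilators hold automatically. When $2$ is invertible, the theorem says that the kernel is generated by invariants exactly when $\cc$ is surjective. For algebraic cobordism and semisimple $G$, it singles out the products of groups $\SL_n$, $\Symp_{2n}$ and $\SO_{2n+1}$. To make (a) explicit we include a criterion for surjectivity (Proposition~\ref{surj}). That criterion is a short deduction from theorems of Kac, Lazard and Steinberg, and we claim no novelty for it.

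The method of \cite{CPZ} inverts a matrix with $\tor$ on the diagonal, so it gives no information at the torsion primes. We use instead the cokernel of the equivariant Borel map, in the setting of Kostant and Kumar \cite{KK} and of \cite{CZZ1}. The main observation is Proposition~\ref{key}: if the kernel of $\cc$ is generated by invariants, then the class of each primitive character acts injectively on that cokernel. After these classes are inverted, the cokernel depends only on the subgroup of $W$ acting trivially on $M/2M$. For indecomposable groups other than $\SO_m$ and $\Symp_{2n}$, this subgroup has order at most $2$.

\medskip

There are three parts. The first (sections \ref{CM} to \ref{TP}) collects facts on the characteristic map, on Weyl groups modulo $2$ and on torsion primes. The second (sections \ref{EC} to \ref{OG}) proves that the conditions are necessary for indecomposable groups. In the third, section \ref{GC} bounds the number of generators of the coinvariants, section \ref{PT} completes the proof of the theorem, and section \ref{EX} gives examples.

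\medskip
\paragraph{\bf Notation}
Rings are commutative, and formal group laws are commutative of dimension one. We write $F=x+y+\sum a_{ij}x^iy^j$ and $a_1=a_{11}$, so that $\jj_2=(2,a_1)$. The Lazard ring is $\LL$. An element is \emph{regular} if it is not a zero divisor. An ideal is \emph{locally principal} if its localization at every prime is principal.

The rank of $M$ is $n$, and $N$ is the length of the longest element $w_0\in W$. An element of $M$ is \emph{primitive} if it is part of a basis. We write $\tilde G$ for the simply connected cover of the derived group of $G$, and $P$ for its character lattice.

\part{The characteristic map and torsion primes.}

\section{Formal group rings and the characteristic map}\label{CM}

This section recalls the constructions of \cite[\S\S2--7]{CPZ} and records how our problem behaves under localization and direct products.

\begin{ntt}
Put $S=R\lbr M\rbr_F$, with augmentation $\aug\colon S\to R$ and $\mI=\ker\aug$. The ring $S$ contains elements $x_\lambda$, $\lambda\in M$, with $x_{\lambda+\mu}=x_\lambda+_Fx_\mu$ and $w(x_\lambda)=x_{w\lambda}$. A basis $\lambda_1,\dots,\lambda_n$ of $M$ identifies $S$ with $R\lbr x_1,\dots,x_n\rbr$, where $x_i=x_{\lambda_i}$. Hence $x_\lambda$ is regular if $\lambda$ is primitive. The graded ring $\gr S$ of the $\mI$-adic filtration is $R\otimes \mathrm{Sym}(M)$. The difference $x_\lambda-x_\mu$ is a unit multiple of $x_{\lambda-\mu}$.

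For a root $\alpha$, the operator $\Delta_\alpha$ is given over $\LL$ by $\Delta_\alpha(u)=(u-s_\alpha u)/x_\alpha$, and over $R$ by specialization. We fix a reduced decomposition of each $w\in W$ and write $\Delta_w$ for the corresponding composite. It maps $\mI^j$ to $\mI^{j-l(w)}$ and induces Demazure's operator on $\gr S$. If all $x_\alpha$ are regular, it is $S^W$-linear.
\end{ntt}

\begin{ntt}
Let $\mH$ be obtained by extension of scalars along $\LL\to R$ from the algebra constructed in \cite[\S\S6--7]{CPZ} for the universal law. By \cite[\S13]{CPZ} it is $\mathsf{h}(G/B)$. It has an $R$-basis $(z_w)_{w\in W}$ in which the ring homomorphism $\cc$ is
$$\cc(u)=\sum_{w\in W}\aug\Delta_w(u)\,z_w.$$
We put $K=\ker\cc$ and $C=\cc(S)$. By \cite[\S\S5, 7]{CPZ},
\begin{equation}\label{basic}
\mI^{N+1}\subseteq K,\qquad \cc(\mI^N)=R\,\tor z_{w_0},\qquad \tor\mH\subseteq C.
\end{equation}
The cokernel $\mH/C$ commutes with base change.
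\end{ntt}

\begin{dfn}
Let $J$ be the ideal of $S$ generated by $K\cap S^W$.
\end{dfn}

The question is thus whether $K=J$. If all $x_\alpha$ are regular, in particular if the roots are primitive or $R$ has no $2$-torsion, then $K\cap S^W=\mI^W$, so $J$ is the ideal considered in \cite{CPZ}. In every case $J$ contains a power of $\mI$. Indeed, $x_i$ is a root of $\prod_w(X-wx_i)$, whose non-leading coefficients come from elements of $\mI^W$ over $\LL$.

\begin{ntt}\label{laz}
An isomorphism of formal group laws identifies the rings $S$ equivariantly and multiplies each $x_\alpha$ by a unit. Over the torsion-free ring that carries the universal isomorphism, it therefore identifies the algebras $\mH$ and the maps $\cc$. By specialization it does so over any ring. It also preserves $\ii$ and the $\jj_p$. We use the following parts of Lazard's theory \cite{La,Ha}.
\begin{enumerate}
\item After a change of coordinate, $F\equiv x+y$ modulo $\jj_p$ and terms of degree $\ge p^2$.
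\item After a change of coordinate, $F\equiv x+y$ modulo $\ii$.
\item Over an algebraically closed field of characteristic $p$ with $\jj_p\neq0$, the law $F$ is isomorphic to the multiplicative one.
\item One can write $\LL=\ZZ[a_1,a_2,\dots]$ so that the ideal $\ii$ of $\LL$ is generated by $2$ and the $a_{2^j-1}$, $j\ge1$.
\end{enumerate}
\end{ntt}

\begin{lem}\label{funct}
Suppose that $K=J$ for $(G,R,F)$.
\begin{enumerate}
\item The same holds over every localization $R_\pp$.
\item The same holds for every direct factor of $G$.
\item If $G=G'\times G''$ and the roots are primitive, then $C'\otimes_RC''\to\mH'\otimes_R\mH''$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\cc$ factors through the free module $S/\mI^{N+1}$ of finite rank. So the kernel over $R_\pp$ is generated by the image of $K$.

(2) For $G=G'\times G''$ we have $\mH=\mH'\otimes\mH''$ and $\cc=\cc'\otimes\cc''$. The retraction $S\to S'$ that kills the variables of $S''$ maps $K$ onto $K'$ and invariants to invariants.

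(3) Expand $g\in\mI^W$ as a series in the variables of $S''$. Its coefficients lie in $(S')^{W'}\subseteq R+K'$. Thus $g$ is congruent modulo $K'S+K''S$ to its image under the retraction $S\to S''$, and this image lies in $K''$. Hence $K=J\subseteq K'S+K''S$, which is the claim.
\end{proof}

\section{Weyl groups modulo $2$}\label{WG}

We divide the indecomposable groups into three classes and identify the groups that occur in (c) and (d).

\begin{dfn}
Let $W_0$ be the kernel of the action of $W$ on $M/2M$.
\end{dfn}

We use Minkowski's lemma: an automorphism of finite order of $M$ that is congruent to $1$ modulo an integer $m\ge3$ is the identity.

\begin{lem}\label{mink}
If $v,w\in W$ and $v^{-1}w\notin W_0$, then $v\mu-w\mu$ is primitive for some $\mu\in M$.
\end{lem}

\begin{proof}
By Minkowski's lemma the entries of the matrix $1-v^{-1}w$ are coprime. So its first elementary divisor is $1$.
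\end{proof}

\begin{prop}\label{tri}
If $G$ is indecomposable, then one of the following holds:
\begin{enumerate}
\item $W_0=1$;
\item $W_0=\{\pm1\}$ and $n\ge2$;
\item $G$ is $\Symp_{2n}$ or $\SO_{2n+1}$ with $n\ge1$, or $\SO_{2n}$ with $n\ge3$.
\end{enumerate}
The roots are primitive unless $G=\Symp_{2n}$.
\end{prop}

\begin{proof}
For $w\in W_0$ we have $w^2\equiv1$ modulo $4$, so $w^2=1$. Hence $W_0$ is abelian, and the $(1-w)/2$ are commuting idempotent endomorphisms of $M$. So $M$ is the direct sum of the eigenlattices of $W_0$, and $W$ permutes them. A decomposition of $M$ into two $W$-stable summands splits the root datum, because each reflection is nontrivial on only one summand. Therefore $W$ permutes the eigenlattices transitively.

If there is only one, then $W_0\subseteq\{\pm1\}$. This gives (1), (2), or (3) with $n=1$.

Otherwise each eigenlattice is moved by some reflection $s$. Then $1-s$ is injective on it, so it has rank one. Thus $W$ is a transitive reflection group of signed permutations of a basis $e_1,\dots,e_n$. After a change of signs it contains all permutations. As $W_0\not\subseteq\{\pm1\}$, it is the Weyl group of type $B_n$, or of type $D_n$ with $n\ge3$. The inclusion $(1-s_\alpha)M\subseteq\ZZ\alpha$ shows that the roots are the $\pm e_i\pm e_j$, together with the $\pm e_i$ or the $\pm2e_i$ in the first case. This gives (3).

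Finally, a root $\alpha$ that is not primitive lies in $2M$, so $s_\alpha\in W_0$. This is impossible in (1) and (2).
\end{proof}

\begin{ntt}\label{kac}
For a prime $p$, let $\Ch_p(G)$ be the quotient of $\CH(G/B)/p$ by the ideal generated by the image of $M$. Put $\gamma(G)=\dim\Ch_2(G)$. We need the following results of Kac \cite{Kac} (see also the table in \cite[\S4]{PSZ}).
\begin{enumerate}
\item The ring $\CH(G/B)/p$ is a free module over the image of the characteristic map. For $p=2$ this image therefore has dimension $|W|/\gamma(G)$.
\item If $G$ is simple and simply connected, then $\Ch_p(G)$ vanishes in degrees $1$ and $2$. If moreover $p$ is a torsion prime, it is nonzero in degree $p+1$.
\item For such $G$, one has $\gamma(G)=1$ exactly in types $A$ and $C$, and $\gamma(G)=2$ exactly for $G_2$, $F_4$, $E_6$ and $\Spin_m$ with $7\le m\le10$.
\item $\gamma(\SO_m)=2^{\lfloor (m-1)/2\rfloor}$.
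\end{enumerate}
The torsion index is $2^{\lfloor (m-1)/2\rfloor}$ for $\SO_m$, it is $2$ for $G_2$, $\Spin_7$, $\Spin_8$, $\Spin_9$, and it is $6$ for $F_4$; see \cite{To} and the table in \cite[\S5]{CPZ}.
\end{ntt}

\begin{lem}\label{list}
Let $G$ be indecomposable, with $n\ge2$ and $-1\in W$. Then $\gamma(G)=2$ if and only if $G$ is a symplectic quotient or one of the five groups in {\rm(d)}. For these groups $\tor$ is twice an odd number.
\end{lem}

\begin{proof}
Since $-1\in W$, the group $G$ is semisimple and $2P\subseteq M$. If $G$ is simply connected, the lemma follows from \ref{kac}, as $-1\notin W$ for $E_6$ and $\Spin_{10}$.

Let $M\neq P$. The degree one part of $\Ch_2(G)$ is $P/M$, and the quotient by the ideal it generates is $\Ch_2(\tilde G)$. So $\gamma(G)=2$ forces $|P/M|=2$ and $\gamma(\tilde G)=1$. As $-1\in W$, we get $\tilde G=\prod\Symp_{2n_i}$. As $G$ is indecomposable, it is the quotient by the diagonal $\mu_2$.

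For any such quotient, $\CH(G/B)$ is generated by the standard basis of $P$. The relations are the elementary symmetric functions in the squares of the basis vectors belonging to each factor. Modulo $M$ all basis vectors have the same class $y$, so
$$\Ch_2(G)=\FF_2[y]\big/\big(\tbinom{n_i}{j}y^{2j}:\ 1\le j\le n_i\big).$$
This has dimension $2$ if and only if some $n_i$ is odd. In that case, by Nakayama's lemma, $1$ and a basis vector of $P$ generate $\CH(G/B)_{(2)}$ over the image of the characteristic map. Since $2P\subseteq M$, this image contains $2\CH(G/B)_{(2)}$. So $\tor$ is even and not divisible by $4$.
\end{proof}

\section{Torsion primes and surjectivity}\label{TP}

We attach to each torsion prime an operator that detects the failure of surjectivity. Put $\fb=\Ann_R(\mH/C)$.

\begin{lem}\label{D}
Let $p$ be a torsion prime of $\tilde G$. There are integers $m_v$, independent of $F$ and with one of them equal to $1$, such that $D=\sum_{l(v)=p+1}m_v\Delta_v$ satisfies $\aug D(\mI^{p+1})\subseteq pR$. In a coordinate as in \ref{laz}(1) it satisfies $\aug D(S)\subseteq\jj_p$. In particular $\fb\subseteq\jj_p$.
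\end{lem}

\begin{proof}
By \ref{kac}(2), the additive characteristic map over $\FF_p$ is not surjective in degree $p+1$. Choose the $m_v$ so that $z_v\mapsto m_v$ vanishes modulo $p$ on its image. This gives the first claim.

Give $a_{ij}$ the weight $i+j-1$. On a monomial of degree $e$ with $1\le e\le p$, the value of $\aug\Delta_v$ is a universal polynomial in the $a_{ij}$, homogeneous of weight $p+1-e>0$. It involves only coefficients with $i+j\le p+1<p^2$, so it lies in $\jj_p$. Also $D(1)=0$. Thus $\aug D(S)\subseteq\jj_p$, and the form $z_v\mapsto m_v$, extended by zero, gives a surjection $\mH/C\to R/\jj_p$.
\end{proof}

\begin{prop}\label{surj}
The map $\cc$ is surjective if and only if the order of the cokernel of $M\to P$ is invertible in $R$ and $\jj_p=R$ for every torsion prime $p$ of $\tilde G$.
\end{prop}

\begin{proof}
The coordinates with $l(w)=1$ give a surjection $\mH/C\to R\otimes\operatorname{coker}(M\to P)$. Together with Lemma~\ref{D}, this proves necessity.

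For sufficiency we may assume that $R$ is an algebraically closed field. Then $S\to R\lbr P\rbr_F$ is surjective, so we may take $G=\tilde G$. If $\tor$ is invertible, use \eqref{basic}. Otherwise $F$ is multiplicative by \ref{laz}(3), and the claim follows from the surjectivity of $\ZZ[P]\to K_0(G/B)$ \cite{St}.
\end{proof}

\begin{ntt}
Let $G$ be simple and simply connected, with $2$ a torsion prime, and take $D$ and the $m_v$ for $p=2$. By \ref{kac}(2), the map $\mathrm{Sym}(M)\to\CH(G/B)$ is surjective, hence split, in degrees $\le2$. Its kernel in these degrees is spanned by a $W$-invariant quadratic form $q$ with coprime coefficients. We regard $q$ as an integral polynomial in $x_1,\dots,x_n$, and so as an element of $S$.
\end{ntt}

\begin{lem}\label{q}
In this situation:
\begin{enumerate}
\item $\aug\Delta_w(u)=0$ for all $w$ of length $\le2$ if and only if $u\in Rq+\mI^3$;
\item for $l(v)=3$ we have $\aug\Delta_v(q)=k_va_1$, where the integers $k_v$ do not depend on $F$ and $\sum m_vk_v$ is odd.
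\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by considering leading forms. The shape of $\aug\Delta_v(q)$ follows from the count of weights in Lemma~\ref{D}. To find the parity, take the multiplicative law over $\FF_2$. There $a_1=1$, and $\cc$ is surjective by Proposition~\ref{surj}. Choose $w$ with $m_w=1$ and $u$ with $\cc(u)=z_w$. By (1), $u\in rq+\mI^3$ for some $r\in\FF_2$. So $1=\aug D(u)=r\sum m_vk_v$.
\end{proof}

\part{Necessary conditions.}

\section{The equivariant cokernel}\label{EC}

In this section the roots are assumed to be primitive. We show that the equality $K=J$, which concerns only the constant terms of the $\Delta_w(u)$, controls the whole series.

\begin{dfn}
Let $\bH=\bigoplus_{w\in W}S$, and define
$$\bc\colon S\to\bH,\qquad \bc(u)=(\Delta_w(u))_{w\in W}.$$
This map is $S^W$-linear, and it reduces to $\cc$ under $\bH/\mI\bH=\mH$. Let $E$ be the $S$-submodule of $\bH$ spanned by $\bc(S)$. Put
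$$Q=\bH\Big/\bigcap_{j}(E+\mI^j\bH),\qquad \fB=\Ann_S(Q).$$
The module $Q$ is finitely generated and separated for the $\mI$-adic filtration.
\end{dfn}

\begin{prop}\label{key}
If $K=J$, then $\gr Q=(\mH/C)\otimes_R\gr S$.
\end{prop}

\begin{proof}
We have $\gr^jQ=\mI^j\bH/(\mI^{j+1}\bH+E\cap\mI^j\bH)$, and the image of $\mI^jE$ in $\gr^j\bH=\mH\otimes\gr^jS$ is $C\otimes\gr^jS$. So it suffices to prove that $E\cap\mI^j\bH=\mI^jE$ for all $j$.

Assume this for $j$, and let $e\in E\cap\mI^{j+1}\bH$. Then $e\in\mI^jE$. Since $E=\bc(S)+\mI E$, we can write
$$e\equiv\sum_{|\nu|=j}x^\nu\,\bc(u_\nu)\pmod{\mI^{j+1}E}.$$
As $e\in\mI^{j+1}\bH$, each $\cc(u_\nu)$ is zero. By hypothesis $u_\nu=\sum g_if_i$ with $g_i\in\mI^W$ and $f_i\in S$. Then $\bc(u_\nu)=\sum g_i\bc(f_i)\in\mI E$, and so $e\in\mI^{j+1}E$.
\end{proof}

\begin{cor}\label{cons}
Suppose that $K=J$.
\begin{enumerate}
\item For primitive $\lambda$, multiplication by $x_\lambda$ is injective on $Q$.
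\item If the constant terms of $f_1,\dots,f_k\in\fB$ generate $\fb$, then $f_1,\dots,f_k$ generate $\fB$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We may take $x_\lambda=x_1$. It acts injectively on $\gr Q$, and $Q$ is separated.

(2) The leading form of $f\in\fB$ kills $\gr Q$, so its coefficients lie in $\fb$. We can cancel it by subtracting a combination of the $f_i$ with homogeneous coefficients of the same degree. Repeating this and using the completeness of $S$ gives $f\in(f_1,\dots,f_k)$.
\end{proof}

\begin{ntt}\label{loc}
Let $S^\circ$ be the ring obtained from $S$ by inverting all $x_\lambda$ with $\lambda$ primitive. Expanding the composite gives $\Delta_w=\sum_{v\le w}b_{w,v}\,v$, where $b_{w,v}\in S^\circ$ and $b_{w,w}$ is a unit. After this triangular change of basis, $S^\circ\otimes\bH$ becomes the algebra of functions $W\to S^\circ$, and $\bc(u)$ becomes the function $w\mapsto w(u)$. In particular $E^\circ=S^\circ\otimes E$ is a subalgebra.
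\end{ntt}

\begin{lem}\label{idem}
The algebra $E^\circ$ contains the characteristic function of every coset of $W_0$.
\end{lem}

\begin{proof}
Let $v$ and $w$ lie in different cosets, and take $\mu$ as in Lemma~\ref{mink}. Then $v(x_\mu)-w(x_\mu)$ is a unit of $S^\circ$. So the kernels of the evaluations $E^\circ\to S^\circ$ at $v$ and at $w$ are comaximal. Now apply the Chinese remainder theorem.
\end{proof}

\begin{thm}\label{triv}
If $W_0=1$ and $K=J$, then $\cc$ is surjective.
\end{thm}

\begin{proof}
Lemma~\ref{idem} gives $S^\circ\otimes Q=0$. By Corollary~\ref{cons}(1), $Q=0$. Hence $\mH/C=Q/\mI Q=0$.
\end{proof}

\section{The case $W_0=\{\pm1\}$}\label{PM}

Throughout this section $G$ is indecomposable, $n\ge2$, $W_0=\{\pm1\}$ and $K=J$. We compute $\fb$ and $\fB$, and then identify $G$ from the rank of $Q$. If $G$ is simply connected, then it is simple and not of type $A$ or $C$, so $2$ is a torsion prime. Put
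$$\kappa(x)=\frac{2\cdot_Fx}{x}=2+a_1x+\cdots,\qquad
\kappa_{12}=\frac{\kappa(x_1)-\kappa(x_2)}{x_1-x_2}=a_1+\cdots.$$

\begin{lem}\label{ann}
\begin{enumerate}
\item The $S^\circ$-module $S^\circ\otimes Q$ is generated by $|W|/2$ elements.
\item The series $\kappa(x_1),\dots,\kappa(x_n)$ and $\kappa_{12}$ lie in $\fB$.
\item We have $\fb=\jj_2$. If $G$ is not simply connected, then $\jj_2=(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{idem}, $E^\circ$ is a product over the pairs $\{w,-w\}$. Each factor contains $(1,1)$ and $(x_\lambda,x_{-\lambda})$ for all $\lambda\in M$. This proves (1). It also shows that $x_\lambda-x_{-\lambda}$, and hence $x_{2\lambda}=x_\lambda\kappa(x_\lambda)$, kills $S^\circ\otimes Q$. Part (2) now follows from Corollary~\ref{cons}(1), since $x_1-x_2$ is a unit multiple of $x_{\lambda_1-\lambda_2}$.

Taking constant terms in (2) gives $\jj_2\subseteq\fb$. If $G$ is simply connected, Lemma~\ref{D} gives the reverse inclusion. Otherwise $P/M$ is a nonzero $\FF_2$-vector space and $R\otimes P/M$ is a quotient of $\mH/C$, so $\fb\subseteq(2)$.
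\end{proof}

\begin{lem}\label{princ}
If $G$ is one of the five groups in {\rm(d)}, then $\jj_2$ is locally principal.
\end{lem}

\begin{proof}
By Lemma~\ref{funct} we may assume that $R$ is local, with residue characteristic $2$. Choose the coordinate as in \ref{laz}(1), take $w$ with $m_w=1$, and put $D'=D\Delta_{w^{-1}w_0}$. This operator is $S^W$-linear, and $\aug D'(S)\subseteq\jj_2$. It induces $\Delta_{w_0}$ on $\gr S$, because Demazure's operators vanish on words that are not reduced.

Take $u_0\in\mI^N$ with $\cc(u_0)=\tor z_{w_0}$. The leading form of $q$ is invariant, so $D'(qu_0)\equiv\tor q$ modulo $\mI^3$. On the other hand $qu_0\in K$, so $qu_0=\sum g_if_i$ with $g_i\in\mI^W$. By Lemma~\ref{q}(1), $g_i\equiv r_iq$ modulo $\mI^3$ for some $r_i\in R$. Comparing quadratic terms in $D'(qu_0)=\sum g_iD'(f_i)$ gives
\begin{equation}\label{trace}
\tor=\sum_i r_i\,\aug D'(f_i)\in\sum_i r_i\,(2,a_1).
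\end{equation}
Moreover $\aug D(g_i)=0$, so $r_ia_1\in(2)$ by Lemmas \ref{D} and \ref{q}(2).

If some $r_i$ is a unit, then $a_1\in(2)$. If no $r_i$ is a unit, then \eqref{trace} gives $2\in(a_1)$, since $\tor/2$ is odd.
\end{proof}

\begin{lem}\label{equal}
We have $\ii=\jj_2$.
\end{lem}

\begin{proof}
We may assume that $R$ is local. We use Corollary~\ref{cons}(2) three times.

If $\jj_2=(2)$, then $\kappa(x_2)\in\fB=(\kappa(x_1))$. Setting $x_1=0$ gives $\ii=(2)$.

If $n\ge3$, then $\kappa(x_3)\in\fB=(\kappa(x_1),\kappa_{12})$. Setting $x_1=x_2=0$ gives $\ii=\jj_2$.

In the remaining case $G$ is simply connected of rank $2$, so $G=G_2$, and $\jj_2=(a_1)$ by Lemma~\ref{princ}. Then $\kappa(x_1)=f\kappa_{12}$ for some $f\in S$. Work modulo $\jj_2$, and suppose that $2\cdot_Fx=bx^m+\cdots$ with $b\ne0$. In characteristic $2$ the series $2\cdot_Fx$ has zero derivative, so only even powers occur in it. Thus $m\ge4$, and there is no term in $x^{m+1}$. Let $r_1x_1+r_2x_2$ be the linear part of $f$. In degree $m-1$ we get
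$$bx_1^{m-1}=b\,(r_1x_1+r_2x_2)(x_1^{m-2}+x_1^{m-3}x_2+\cdots+x_2^{m-2}).$$
Hence $br_1=b$, $br_2=0$ and $b(r_1+r_2)=0$. So $b=0$, a contradiction.
\end{proof}

\begin{thm}\label{pm}
The group $G$ is of kind {\rm(a)}, {\rm(c)} or {\rm(d)}.
\end{thm}

\begin{proof}
Suppose that $\cc$ is not surjective. Then $\ii=\jj_2=\fb$ is a proper ideal. The series $\kappa(x_1)$ and $\kappa_{12}$ lie in $\ii S$ and generate it modulo $\ii\mI$. By Nakayama's lemma they generate $\ii S$. Therefore $Q$ is a module over $S/\ii S=(R/\ii)\lbr x_1,\dots,x_n\rbr$.

The module $\mH/C$ is the cokernel of the characteristic map over the $\FF_2$-algebra $R/\ii$, where $F$ is isomorphic to the additive law. By \ref{kac}(1) it is free over $R/\ii$ of rank
$$\rho=|W|\,\big(1-1/\gamma(G)\big).$$
Lifts of a basis generate $Q$ by Nakayama's lemma, and they are independent over $S/\ii S$ by Proposition~\ref{key}. So $Q$ is free of rank $\rho$ over $S/\ii S$. As $S^\circ/\ii S^\circ\neq0$, Lemma~\ref{ann}(1) gives $\rho\le|W|/2$. Since $\rho>0$, we get $\gamma(G)=2$.

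Now Lemma~\ref{list} identifies $G$, and Lemmas \ref{ann}(3), \ref{princ} and \ref{equal} give the conditions on $\ii$. For $F_4$, Lemma~\ref{D} gives $2\in\fb\subseteq\jj_3$, so $\jj_3=R$.
\end{proof}

\section{Orthogonal groups}\label{OG}

The groups in Proposition~\ref{tri}(3) can be treated in explicit coordinates.

\begin{ntt}
Let $x_i$ correspond to the standard basis vector $e_i$. Put $\bar x_i=x_{-e_i}$ and $y_i=x_i\bar x_i=-x_i^2+\cdots$, and let $s_i$ be the change of sign of $e_i$. Every $g\in S$ has a unique expansion
$$g=\sum_{T\subseteq[1,n]}g_Tx_T,\qquad g_T\in R\lbr y_1,\dots,y_n\rbr,\quad x_T=\prod_{i\in T}x_i.$$
In particular the $x_T$ form an $R$-basis of $\Lambda=S/(y_1,\dots,y_n)$. We have $x_i+\bar x_i=\tau(y_i)$ for a series $\tau(y)=\tau_1y+\tau_2y^2+\cdots$. Indeed, over $\LL$ the invariance of $x_i+\bar x_i$ under $s_i$ forces this. Since $2x_i-\tau(y_i)=x_i-\bar x_i$ is a unit multiple of $2\cdot_Fx_i$, we get $\ii=(2,\tau_1,\tau_2,\dots)$.
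\end{ntt}

\begin{ntt}\label{J0}
For $\SO_{2n+1}$ and $\Symp_{2n}$, let $J_0$ be the ideal generated by the elementary symmetric functions in the $y_i$. These come from invariants over $\LL$, so $J_0\subseteq J$.

For $\SO_{2n}$ we define $J_0$ only when $\ii=(2)$. Write $\tau=2\tau'$ and put $\xi_i=x_i-\tau'(y_i)$. Then $s_i\xi_i=-\xi_i$, so $W$ acts on $S=R\lbr\xi_1,\dots,\xi_n\rbr$ by signed permutations. Let $J_0\subseteq J$ be generated by $\xi_1\cdots\xi_n$ and the first $n-1$ elementary symmetric functions in the $\xi_i^2$.

In each case the leading forms of the $n$ generators are, up to sign, the classical basic invariants of $W$. The integral polynomial ring is free over the subring they generate, with a homogeneous basis of $|W|$ elements whose top degree is $N$. By completeness, $S/J_0$ is a free $R$-module of rank $|W|$, and it has a basis containing an element $u_0\in\mI^N$.
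\end{ntt}

\begin{prop}\label{odd}
Let $G=\SO_{2n+1}$ and $K=J$. Then $\Ann(2)=\Ann(\ii)$ and $2J\subseteq J_0$.
\end{prop}

\begin{proof}
For $g\in\mI^W$ we have $0=g-s_ig=(2x_i-\tau(y_i))\sum_{T\ni i}g_Tx_{T\smallsetminus i}$. Hence
\begin{equation}\label{coef}
2g_T=0\quad\text{and}\quad\tau(y_i)g_T=0\qquad\text{for }i\in T.
\end{equation}
The series $g_\emptyset$ is symmetric and has no constant term, so $2g=2g_\emptyset\in J_0$.

Put $e=x_1\cdots x_n$. The operator $\Delta_{e_i-e_{i+1}}$ kills $e$, and
$$\Delta_{e_n}(e)=x_1\cdots x_{n-1}\big(2-\tau(y_n)/x_n\big)\in(2,e).$$
By the twisted Leibniz rule, the $W$-stable ideal $(2,e)$ is stable under all $\Delta_w$. So $\cc(e)\in2\mH$.

Let $r\in\Ann(2)$. Then $re\in K=J$. Passing to $\Lambda$, we see that $r$ lies in the ideal generated by the $\aug(g_T)$ with $g\in\mI^W$ and $T\ne\emptyset$. Setting all variables other than $y_i$ to zero in \eqref{coef}, we find $f\in\Ann(2)\lbr y\rbr$ with $f(0)=r$ and $\tau f=0$. If $\Ann(2)$ kills $\tau_1,\dots,\tau_{j-1}$, then the coefficient of $y^j$ in $\tau f$ is $r\tau_j$, so $r\tau_j=0$. By induction $\Ann(2)$ kills every $\tau_j$, and hence kills $\ii$.
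\end{proof}

\begin{prop}\label{even}
Let $G=\SO_{2n}$ with $n\ge3$, and let $K=J$. Then $\ii=(2)$ and $2J\subseteq J_0$.
\end{prop}

\begin{proof}
Each $x_\alpha$ is regular modulo each $x_i$. So the $W$-stable ideal generated by $e=x_1\cdots x_n$ is stable under the $\Delta_\alpha$, and $e\in K=J$.

Work modulo $2$, and suppose that $\tau$ has a first nonzero coefficient $b$. An element $g\in\mI^W$ satisfies $s_ig=s_jg$ for $i\neq j$, that is,
$$\tau(y_i)\sum_{T\ni i}g_Tx_{T\smallsetminus i}=\tau(y_j)\sum_{T\ni j}g_Tx_{T\smallsetminus j}.$$
This gives $\tau(y_i)g_T=0$ whenever $i,j\in T$, and $\tau(y_i)g_{\{i\}}=\tau(y_j)g_{\{j\}}$. Setting $y_j=0$ and taking lowest terms, we obtain $b\,\aug(g_T)=0$ for all $T$. Thus $b$ kills the image of $J$ in $\Lambda/2\Lambda$. This image contains the basis element $e$, a contradiction. Hence $\ii=(2)$.

Now expand $g\in\mI^W$ in the $\xi_i$. A monomial having exponents of both parities has its coefficient killed by $2$. The sum of the other terms lies in $J_0$. So $2g\in J_0$.
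\end{proof}

\begin{cor}\label{five}
If $G=\SO_m$ with $m\ge5$ and $K=J$, then $\Ann(\ii^2)=\Ann(\ii)$.
\end{cor}

\begin{proof}
Let $r\ii^2=0$. Then $4r=0$. Since $4$ divides $\tor$, \eqref{basic} gives $ru_0\in K=J$. So $2ru_0\in J_0$, and $2r=0$ by \ref{J0}. By the two propositions, $\Ann(2)=\Ann(\ii)$.
\end{proof}

\part{Sufficient conditions. Applications.}

\section{Generators of the coinvariants}\label{GC}

We now show that $S/J$ is locally generated by $|W|$ elements for each group in (A). The first lemma deduces invariance from the uniqueness of the solution of a linear system. This device is used in \cite{St} and in \cite[\S6]{CPZ}, where it is credited to Demazure. For a prime $\pp$ of $R$ we put $\fP=\aug^{-1}(\pp)$.

\begin{lem}\label{span}
Suppose that the roots are primitive. If $\bc(u_1),\dots,\bc(u_k)$ form a basis of the $S_\fP$-module $E_\fP$, then $u_1,\dots,u_k$ generate the $R_\pp$-module $(S/J)_\pp$.
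\end{lem}

\begin{proof}
Let $f\in S$. By \ref{loc}, the system $w(f)=\sum g_i\,w(u_i)$, $w\in W$, has a unique solution with $g_i\in S_\fP$. The group $W$ permutes the equations, so the $g_i$ are invariant. Each element outside $\fP$ divides its norm, which is an invariant outside $\fP$. Hence $S_\fP$ is the localization of $S$ at $S^W\smallsetminus\fP$. Clearing denominators gives $gf=\sum g_i'u_i$ with $g,g_i'\in S^W$ and $\aug(g)\notin\pp$. Modulo $J$ this reads $\aug(g)f=\sum\aug(g_i')u_i$.
\end{proof}

\begin{cor}\label{spansurj}
If $G$ is indecomposable and $C_\pp=\mH_\pp$, then $(S/J)_\pp\to\mH_\pp$ is an isomorphism.
\end{cor}

\begin{proof}
It suffices to generate $(S/J)_\pp$ by $|W|$ elements. For $\Symp_{2n}$ use \ref{J0}. Otherwise choose $u_i$ such that the $\cc(u_i)$ form a basis of $\mH_\pp$. Then the $\bc(u_i)$ form a basis of $\bH_\fP$, and Lemma~\ref{span} applies.
\end{proof}

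\begin{lem}\label{F2}
Let $G$ be one of the groups named in {\rm(b)}, {\rm(c)}, {\rm(d)}, and let $F$ be the additive law over $\FF_2$. Choose polynomials $u_1,\dots,u_k$ whose images form a basis of $C$. Then $E$ is a direct summand of $\bH$ with basis $\bc(u_1),\dots,\bc(u_k)$, and $K=J$.
\end{lem}

\begin{proof}
The ring $S$ is a local domain, and the $\bc(u_i)$ form a basis of a direct summand $L$ of $\bH$. By \ref{kac}(4) and Lemma~\ref{list} we have $\gamma(G)\le|W_0|$. Since $W_0$ acts trivially on $S$, the rank of $E$ is at most $|W/W_0|\le|W|/\gamma(G)=k$. So $E/L$ is a torsion submodule of the free module $\bH/L$, and $E=L$. By Lemma~\ref{span} the $u_i$ span $S/J$, which gives $K=J$.
\end{proof}

\begin{prop}\label{diag}
Let $G$ be a symplectic quotient with $\ii=(2)$, or one of the five groups in {\rm(d)} with $\ii=\jj_2$. Let $\pp\supseteq\ii$ be a prime such that $\ii_\pp$ is principal, and put $k=|W|/2$. Then there are generators $u_1,\dots,u_{2k}$ of $(S/J)_\pp$, a basis $h_1,\dots,h_{2k}$ of $\mH_\pp$ and a generator $d$ of $\ii_\pp$ such that
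$$\cc(u_i)=h_i,\qquad \cc(u_{k+i})=d\,h_{k+i}\qquad(1\le i\le k).$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a domain.} With the generators of \ref{laz}(4), we have equations $a_{2^j-1}=2r_j+a_1r_j'$ in $R$ for $j\ge2$. We also have one relation $2s=a_1r$ or $a_1s=2r$ with $s\notin\pp$. If $\ii=(2)$, we take the relation $a_1=2r$ instead. Let $\tilde R$ be the ring on the symbols $a_1,r,s,r_j,r_j'$ and the $a_i$ with $i+1$ not a power of $2$, subject to this one relation. It is a domain of characteristic $0$. The map $\LL\to R$ factors through it, and the hypotheses hold at the preimage of $\pp$. Since $S/J$ is a quotient of the base change of the corresponding ring over $\tilde R$, we may assume that $R$ is a domain of characteristic $0$.

Choose the coordinate so that $F\equiv x+y$ modulo $\ii$, and then choose $d\in\{2,a_1\}$ generating $\ii_\pp$, with $d=2$ if possible.

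\emph{Step 2: $d\mH_\pp\subseteq C_\pp$.} For $d=2$ this follows from \eqref{basic} and Lemma~\ref{list}. Otherwise $d=a_1$ and $G$ is simply connected. As $F$ is additive modulo $\ii$, we have $\cc(q)\in\ii\mH$. By Lemma~\ref{q}, $\cc(q)=dy$ for an element of $\mH_\pp$ of the form
$$y=\sum_{l(v)=3}k_vz_v+(\text{terms with }l(v)>3).$$
The quotient of $\mH_\pp$ by $\pp$ and $\cc(\mI)$ is $\Ch_2(G)$ with scalars extended to the residue field. The form $z_v\mapsto m_v$ is well defined on its degree $3$ part, because the additive characteristic map is surjective in degrees $\le2$. This form does not vanish on $y$. As $\gamma(G)=2$, the quotient is spanned by $1$ and $y$. Nakayama's lemma gives $\mH_\pp=C_\pp+C_\pp y$, and the claim follows.

\emph{Step 3: the generators.} Lift the polynomials of Lemma~\ref{F2} to integral polynomials $u_1,\dots,u_k$, and put $h_i=\cc(u_i)$. Complete these to a basis of $\mH_\pp$ by elements $h_{k+i}$, which we also regard as constant vectors in $\bH_\fP$. By Step 2, after rescaling the $h_{k+i}$ by units, there are $u_{k+i}\in S$ with $\cc(u_{k+i})=dh_{k+i}$.

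Modulo $\ii$, the span of $\bc(u_1),\dots,\bc(u_k)$ is a direct summand of $\bH$ containing $\bc(f)$ for every monomial $f$, by Lemma~\ref{F2}. By continuity it contains $\bc(f)$ for every $f$. Hence $E_\fP$ lies in the module $L$ spanned by the $\bc(u_i)$ and the $dh_{k+i}$, $1\le i\le k$. Since $d$ is regular, these elements form a basis of $L$, and the matrix of $\bc(u_1),\dots,\bc(u_{2k})$ in this basis is the identity modulo $\mI$. So $\bc(u_1),\dots,\bc(u_{2k})$ is a basis of $L=E_\fP$. Lemma~\ref{span} finishes the proof.
\end{proof}

The last lemma deals with the elements of $K$ that come from $2$-torsion in $R$.

\begin{lem}\label{tors}
Suppose that $K=J$ holds for $G$ and the additive law over $\FF_2$. Then, for every $(R,F)$, we have $K\cap\Ann(\ii)S\subseteq J$.
\end{lem}

\begin{proof}
We may assume that $F\equiv x+y$ modulo $\ii$. For $r\in\Ann(\ii)$, the map $\FF_2\lbr x_1,\dots,x_n\rbr\to S$, $f\mapsto rf$, is well defined and commutes with $W$ and with $\cc$. By hypothesis it therefore sends the kernel over $\FF_2$ into $J$.

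Modulo a power of $\mI$ contained in $J$, an element of $K\cap\Ann(\ii)S$ is a finite sum $\sum r_jf_j$, where the $f_j$ are polynomials over $\FF_2$ and the $r_j\in\Ann(\ii)$ are linearly independent over $\FF_2$. Independence forces $\cc(f_j)=0$ for all $j$. So the sum lies in $J$.
\end{proof}

\section{Proof of the main theorem}\label{PT}

It remains to pass from indecomposable groups to their products.

\begin{ntt}\label{mat}
Let $G$ be indecomposable and of one of the kinds (a) to (d), and let $\pp$ be a prime of $R$. We claim that $(S/J)_\pp$ has $|W|$ generators such that the square matrix $X$ of their images in a basis of $\mH_\pp$ has one of the following forms:
\begin{enumerate}
\item $X$ is invertible;
\item $X$ is diagonal with entries $1$ and $d$, both occurring, where $d\in\ii_\pp$ and $\Ann(d)=\Ann(\ii)_\pp$;
\item $G=\SO_m$ with $m\ge5$, $\det X$ divides a power of $d=2$, and $\Ann(2)=\Ann(\ii)$.
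\end{enumerate}
For kind (a), Corollary~\ref{spansurj} gives (1). For $\SO_3$ the generators $1,x_1$ give (2) with $d=2$. For $\SO_m$ with $m\ge5$, \ref{J0} and \eqref{basic} give (3). For the remaining groups $\ii$ is finitely generated, and Proposition~\ref{diag} gives (2) if $\pp\supseteq\ii$. If $\pp\not\supseteq\ii$, Proposition~\ref{surj} and Corollary~\ref{spansurj} give (1).
\end{ntt}

\begin{thm}
If $K=J$, then {\rm(A)} and {\rm(B)} hold.
\end{thm}

\begin{proof}
By Lemma~\ref{funct}(2), $K=J$ holds for each factor. Condition (A) then follows from Proposition~\ref{tri}, Theorems \ref{triv} and \ref{pm}, and Propositions \ref{odd} and \ref{even}. The group $\Symp_{2n}$ is of kind (a), since its torsion index is $1$.

If some factor is $\SO_m$ with $m\ge5$, then (B) is Corollary~\ref{five}. Otherwise we may assume that $G=G'\times G''$ with two indecomposable factors, neither of kind (a). Let $r\ii^2=0$, and let $\pp$ be a prime. If $\pp\not\supseteq\ii$, then $r$ vanishes in $R_\pp$. If $\pp\supseteq\ii$, then both factors fall under \ref{mat}(2), with elements $d'$ and $d''$. So $(C'\otimes C'')_\pp$ has a direct summand
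$$d'R_\pp\otimes d''R_\pp\simeq R_\pp/\Ann(\ii)_\pp,$$
whose image in $\mH_\pp$ is killed by $r$. By Lemma~\ref{funct}(3), $r\in\Ann(\ii)_\pp$. As this holds for all $\pp$, we get $r\in\Ann(\ii)$.
\end{proof}

\begin{thm}
If {\rm(A)} and {\rm(B)} hold, then $K=J$.
\end{thm}

\begin{proof}
Fix a prime $\pp$. The ring $S/J$ is a quotient of the tensor product of the corresponding rings of the factors. So $(S/J)_\pp$ has $|W|$ generators whose matrix $X$ is the tensor product of the matrices in \ref{mat}. We claim that every vector in $\ker X$ has its entries in $\Ann(\ii)_\pp$.

This is clear if at most one of these matrices is not invertible and it has the form (2). In every other case $\Ann(\ii^2)=\Ann(\ii)$ by (B), and it suffices to show that each $d$ that occurs is regular on $(R/\Ann(\ii))_\pp$, since the same is then true of $\det X$. If $\ii$ is finitely generated and $d$ generates $\ii_\pp$, this follows from $\Ann(d^2)=\Ann(d)$. Otherwise $d=2$ and $\Ann(2)=\Ann(\ii)$. Then $2r\ii=0$ gives $r\ii^2=0$, and so $r\ii=0$. This proves the claim.

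Thus every element of $K$, after multiplication by an element outside $\pp$, is congruent modulo $J$ to an element of $K\cap\Ann(\ii)S$. If $\ii=R$, that element is zero. Suppose that $\ii\ne R$. Then a factor of kind (a) has a surjective characteristic map over $R/\ii$, hence also for the additive law over $\FF_2$. By Corollary~\ref{spansurj} and Lemma~\ref{F2}, $K=J$ holds over $\FF_2$ for every factor. It then holds over $\FF_2$ for $G$, because tensor products over a field preserve injections. So Lemma~\ref{tors} applies. In both cases $(K/J)_\pp=0$.
\end{proof}

\section{Examples}\label{EX}

We list what the theorem gives for the usual theories. Here $G$ is semisimple.

\begin{ntt}
In each row of the table, the kernel of the characteristic map is generated by $\mI^W$ if and only if $G$ is a direct product of the groups shown.

\medskip
{\small
\begin{center}
\begin{tabular}{l|l|l}
Theory & $\ii$ & Factors\\ \hline
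Algebraic cobordism & $(2,a_1,a_3,a_7,\dots)$ & $\SL_n$, $\Symp_{2n}$, $\SO_{2n+1}$\\
Connective $K$-theory & $(2,a_1)\subset\ZZ[a_1]$ & $\SL_n$, $\Symp_{2n}$, $\SO_{2n+1}$\\
$K$-theory & $R$ & simply connected groups, $\SO_{2n+1}$\\
Chow groups & $(2)\subset\ZZ$ & $\SL_n$, $\Symp_{2n}$, $\SO_m$, symplectic quotients,\\
 & & $G_2$, $\Spin_7$, $\Spin_8$, $\Spin_9$
\end{tabular}
\end{center}
}
\medskip

The third row coincides with Steinberg's list of the semisimple groups for which $\ZZ[M]$ is free over $\ZZ[M]^W$ \cite{St}. In the last row $K/J$ is the torsion subgroup of $S/J$. So that row lists the groups whose integral coinvariant algebra $\mathrm{Sym}(M)/(\mathrm{Sym}^{>0}(M)^W)$ is torsion free. After inverting $3$, the group $F_4$ also has this property.
\end{ntt}

\begin{ex}
Let $R=\ZZ[\sqrt2]$ and $F=x+y+\sqrt2\,xy$, so that $\ii=\jj_2=(\sqrt2)$. The kernel is generated by invariants for $G_2$ and for $\Spin_9$, although $\cc$ is not surjective. It is not generated by invariants for $\SO_4$ or for $\Spin_{10}$.
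\end{ex}

\begin{ex}
Take the additive law over $\ZZ/4$. The kernel is generated by invariants for $\SO_3$, $\SO_4$ and $G_2$, but not for $\SO_5$ or $G_2\times G_2$. So condition (B) does not follow from (A).
\end{ex}

\end{document}
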